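\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[Torsors, connections and Stein varieties]{Torsors, moduli of connections
and an algebraic embedding theorem for Stein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an algebraic form of Remmert's embedding theorem: a smooth complex variety is a closed
algebraic subvariety of a variety biholomorphic to $\C^N$ if and only if it is Stein and
quasi-affine. For quasiprojective Stein varieties the same holds with $\C^N$ replaced by its
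product with the torsor of connections on the hyperplane bundle of a projective space. Both
statements come from a theorem on torsors. A smooth closed subvariety of a quasiprojective variety
$V$ is Stein if and only if it lifts algebraically to an iterated affine bundle over $V$ whose
total space is Stein. As an application, for coprime rank and degree, the Riemann--Hilbert
correspondence on a compact Riemann surface is induced by a biholomorphism between iterated affine
bundles over a projective space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper is about algebraic varieties which are Stein as complex manifolds. Such a variety need
not be affine, and it may have no nonconstant regular function. Its holomorphic functions embed it
in some $\C^N$, by the theorem of Remmert \cite{Re}, \cite{Na}, but in doing so they discard the
algebraic structure. We shall show that the algebraic structure can be retained, provided that the
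algebraic structure of the target is chosen to suit it.

Moduli spaces of connections supply the principal examples. Take a compact connected Riemann
surface $X$, and let $\mathcal M$ be a moduli space of stable vector bundles on it. For a line
bundle $L$ on a variety, write ${\rm Conn}(L)$ for the torsor, under the cotangent bundle, whose
local sections are the connections on $L$. Biswas and Hurtubise \cite{BH} identify
${\rm Conn}({\mathcal L})$, where $\mathcal L$ is the determinant line bundle on $\mathcal M$,
with the space of stable bundles equipped with a connection. When rank and degree are coprime,
adding the connections on unstable bundles gives a smooth quasiprojective variety, and monodromy
maps it biholomorphically onto an affine variety. So it is Stein, though it is not affine. In rank
one and genus one this is the example of Serre \cite[Ch.~VI, \S~3]{Ha}. Neeman \cite{Ne} used it
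to produce a quasi-affine Stein variety which is not affine. The difference between Stein and
affine for torsors like ${\rm Conn}(L)$ is studied in \cite{GW}.

We prove that torsors account for all smooth quasiprojective examples. By a \emph{tower} over a
variety $V$ we mean a finite succession of torsors for vector bundles, starting from $V$.
Jouanolou \cite{Jo} showed that every quasiprojective $V$ carries a torsor with affine total
space. A closed subvariety $Y\,\subset\, V$ cannot lift to such a torsor unless it is affine
itself. Our first theorem says that a smooth closed subvariety $Y\,\subset\, V$ is Stein if and
only if it lifts algebraically to a tower over $V$ with Stein total space (Theorem \ref{thm1}).
This may be regarded as an algebraic substitute for Siu's theorem on Stein neighborhoods
\cite{Siu}. Nothing is assumed about the boundary of $Y$, or about the growth of the holomorphic
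functions on $Y$.

Two embedding theorems follow. Every smooth quasiprojective Stein variety is a closed subvariety
of a tower over a projective space $\PP$ which is biholomorphic, over $\PP$, to
${\rm Conn}(\cO_{\PP}(1))\times\C^N$ (Theorem \ref{thm2}). A smooth variety is a closed subvariety
of a variety biholomorphic to $\C^N$, for some $N$, if and only if it is Stein and quasi-affine
(Theorem \ref{thm3}). In fact, any quasi-affine structure on any connected closed complex
submanifold of $\C^M$ is induced by an algebraic structure on a larger space
$\C^N\,\supset\,\C^M$. We do not bound $N$, and our proof does not cover singular varieties
(see Remark \ref{rem1}).

The method is the following. Let $x_1,\,\ldots,\,x_n$ define the boundary of $Y$. The first
step of our tower forces the equations of $Y$ into the ideal $(x_1^k,\,\ldots,\,x_n^k)$. This is
a forcing algebra in the sense of Hochster \cite{Ho}; such algebras were treated as torsors by
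Brenner \cite{Br}. The tautological point then solves the equations of $Y$ approximately, and one
would like to correct it to an exact solution by Newton's method, as Elkik does in \cite{El} (see
also \cite[\S~5.4]{GR}). But the accuracy needed there depends on the ring, and our ring depends on
$k$. We get around this by forcing an entire Tate resolution of $Y$ to map to the Koszul complex of
the $x_i^k$. The resulting space is still a tower, and Newton's method now works with constants
depending on $Y$ alone (Proposition \ref{prop1}). It produces a holomorphic map to $Y$ near the
boundary of the tower, and this suffices to make the tower Stein. The passage to $\C^N$ uses the
contractible varieties of Winkelmann \cite{Wi} and Asok--Doran--Fasel \cite{ADF}, along with the
fiber product argument of Danielewski \cite{Da}.

In the final section we return to connections. The Riemann--Hilbert map extends to the ambient
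tower of Theorem \ref{thm2}, and a $\C^*$--bundle over the moduli space embeds in a variety
biholomorphic to $\C^N$. Neither ambient variety can be covered by $g$ affine open subsets, $g$
being the genus of $X$ (Corollary \ref{cor1}).

\section{Torsors and the Stein property}\label{sec2}

\subsection{Towers of torsors}\label{se2.1}

A variety is a separated integral scheme of finite type over $\C$. It is called Stein if the
associated complex space is Stein. We write $\A^N$ for $\C^N$ with its usual algebraic structure.
A vector bundle and its total space are denoted by the same symbol.

A \emph{tower} over a variety $V$ is a composition
\begin{equation}\label{e1}
Z\,=\,Z_s\,\longrightarrow\, Z_{s-1}\,\longrightarrow\,\cdots\,\longrightarrow\, Z_0\,=\,V
\end{equation}
in which each $Z_p$ is an algebraic torsor for an algebraic vector bundle on $Z_{p-1}$. The
projection $Z\,\longrightarrow\, V$ is a smooth affine morphism, and it is a homotopy equivalence.

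A section of a torsor identifies it with the corresponding vector bundle. There is an algebraic
section when the base is affine, and, by Cartan's Theorem B, a holomorphic section when the base
is Stein. By Grauert's theorem \cite{Gr}, a holomorphic vector bundle on a contractible Stein
manifold is trivial. Hence a torsor of rank $m$ over a contractible Stein manifold $Z$ is
biholomorphic to $Z\times\C^m$.

\subsection{Connections on the hyperplane bundle}\label{se2.2}

Let $\PP\,=\,(\A^n\setminus\{0\})/\C^*$, with homogeneous coordinates
$x\,=\,(x_1,\,\ldots,\,x_n)$. The Atiyah sequence of $\cO_{\PP}(1)$ is the Euler sequence, so its
splittings form the variety
\begin{equation}\label{e2}
{\mathcal J}\,:=\,{\rm Conn}(\cO_{\PP}(1))\,=\,
\{(x,\,y)\,\in\,\A^n\times\A^n\,\mid\, \textstyle\sum_i x_iy_i\,=\,1\}/\C^*\, ,
\end{equation}
where $\lambda\cdot(x,\,y)\,=\,(\lambda x,\,\lambda^{-1}y)$. It is a torsor over $\PP$ for
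$T^*\PP$. It is affine, since $(x,\,y)\,\longmapsto\,(x_iy_j)$ identifies it with the variety of
idempotent matrices of trace one.

\begin{lemma}\label{lem1}
Let $Z\,\longrightarrow\,\PP$ be an affine morphism from a smooth variety, and set
$\widehat Z\,=\,Z\times_{\PP}(\A^n\setminus\{0\})$. Then $Z$ is Stein if and only if there are
holomorphic functions $\tau_1,\,\ldots,\,\tau_n$ on $\widehat Z$ with
\begin{equation}\label{e3}
\sum_{i=1}^n x_i\tau_i\,=\,1\, .
\end{equation}
\end{lemma}

\begin{proof}
A holomorphic section of the torsor $Z\times_{\PP}{\mathcal J}\,\longrightarrow\, Z$ is the same
as a solution of \eqref{e3} which has weight $-1$ for $\C^*$. If $Z$ is Stein, such a section
exists.

Conversely, take any solution of \eqref{e3}, and replace $\tau_i(p)$ by the average of
$\lambda\,\tau_i(\lambda\cdot p)$ over $|\lambda|\,=\,1$. This gives a solution of weight $-1$.
The corresponding section embeds $Z$ as a closed complex submanifold of
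$Z\times_{\PP}{\mathcal J}$. The latter variety is affine, because it is affine over
$\mathcal J$. So $Z$ is Stein.
\end{proof}

The solvability of \eqref{e3} can be tested near the common zeros of the $x_i$.

\begin{lemma}\label{lem2}
Let $x_1,\,\ldots,\,x_n$ be regular functions on an affine variety $S$, with common zero set
$\Sigma$. Suppose that \eqref{e3} has a holomorphic solution on $U\setminus\Sigma$ for some
neighborhood $U$ of $\Sigma$ in the classical topology. Then it has a holomorphic solution on
$S\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the kernel of the homomorphism of coherent analytic sheaves
$(x_1,\,\ldots,\,x_n)\,:\,\cO_S^{\oplus n}\,\longrightarrow\,\cO_S$. Take $U$ to be open, and
cover $S$ by $U_0\,=\,U$ and $U_i\,=\,\{x_i\,\neq\,0\}$, $1\,\leq\, i\,\leq\, n$. Let $\tau^0$
be the given solution. Let $\tau^i$ be the solution on $U_i$ whose only nonzero entry is $1/x_i$
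in the $i$-th place.

For $a\,\neq\, b$, the set $U_a\cap U_b$ misses $\Sigma$. Therefore, the differences
$\tau^a-\tau^b$ form a \v{C}ech $1$--cocycle on $S$ with values in $\mathcal F$. The first
\v{C}ech cohomology of any cover injects into $H^1(S,\,{\mathcal F})$, which vanishes by Theorem
B. So $\tau^a-\tau^b\,=\,s^a-s^b$ with $s^a\,\in\,{\mathcal F}(U_a)$. The solutions $\tau^a-s^a$
patch together on $S\setminus\Sigma$.
\end{proof}

\section{The tower associated to a subvariety}\label{sec3}

Let $z\,=\,(x_1,\,\ldots,\,x_n,\,u_1,\,\ldots,\,u_e)$ be the coordinates on $\A^{n+e}$, and let
$P\,=\,\C[z]$. Define
\begin{equation}\label{e4}
\widehat{\mathbb V}\,:=\,(\A^n\setminus\{0\})\times\A^e\ \ \text{ and }\ \
{\mathbb V}\,:=\,\widehat{\mathbb V}/\C^*\, ,
\end{equation}
all the coordinates having weight one. So $\mathbb V$ is the vector bundle
$\cO_{\PP}(1)^{\oplus e}$ over $\PP$.

Any quasiprojective variety $V$ is a closed subvariety of such a $\mathbb V$. Indeed, $V$ is the
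complement, in a projective variety, of the common zeros of forms $h_1,\,\ldots,\,h_n$ of the same
positive degree. Take these forms as the $x_i$, and all the monomials of that degree as the $u_j$.

Fix a smooth closed subvariety $Y\,\subset\,{\mathbb V}$. Let
$\widehat Y\,\subset\,\widehat{\mathbb V}$ be its inverse image, and let $B\,=\,P/I$ be the
graded coordinate ring of the closure of $\widehat Y$ in $\A^{n+e}$. Each localization $B_{x_i}$
is smooth over $\C$. The ideal generated by $x_1,\,\ldots,\,x_n$ in any $P$--algebra will be
denoted by $(x)$.

\subsection{Construction of the tower}\label{se3.1}

Our dg algebras are graded commutative, they lie in nonnegative degrees, and their differentials
lower the degree by one. Choose a Tate resolution \cite{Ta}
\begin{equation}\label{e5}
R\,=\,P[T_\alpha]\,\longrightarrow\, B\, .
\end{equation}
This means that $R$ is a dg algebra, free as a graded commutative $P$--algebra on generators
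$T_\alpha$ of degrees $|\alpha|\,\geq\,1$, with $H_0(R)\,=\,B$ and $H_j(R)\,=\,0$ for
$j\,>\,0$. There are finitely many generators in each degree. Since $I$ is homogeneous, we can
arrange that each $T_\alpha$ has a weight and that the differential preserves weights.

Fix an integer $k\,\geq\,1$. For any $P$--algebra $A$, consider the Koszul dg algebra
$$
K(A)\,=\,A\otimes\bigwedge(e_1,\,\ldots,\,e_n)\, ,\ \ \ de_i\,=\,x_i^k\, .
$$
A homomorphism of dg $P$--algebras $\varphi\,:\,R\,\longrightarrow\, K(A)$ consists of elements
$\varphi(T_\alpha)\,\in\, K(A)_{|\alpha|}$ satisfying
\begin{equation}\label{e6}
d\varphi(T_\alpha)\,=\,\varphi(dT_\alpha)\, .
\end{equation}
Since $K(A)$ vanishes in degrees above $n$, this is a finite system of polynomial equations in
finitely many unknowns. Hence these homomorphisms are parametrized by an affine scheme
$\mathcal S$ of finite type over $\A^{n+e}$. Giving each $e_i$ the weight $k$, we get an action
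of $\C^*$ on $\mathcal S$. Set
\begin{equation}\label{e7}
\widehat Z\,:=\,{\mathcal S}\vert_{\widehat{\mathbb V}}\ \ \text{ and }\ \
Z\,:=\,\widehat Z/\C^*\, .
\end{equation}

\begin{lemma}\label{lem3}
The projection $Z\,\longrightarrow\,{\mathbb V}$ is a tower, each step of which is a torsor for a
vector bundle pulled back from $\PP$. It has an algebraic section over $Y$.
\end{lemma}

\begin{proof}
Let $\widehat Z_p\,\longrightarrow\,\widehat{\mathbb V}$ be the scheme obtained by keeping only
the unknowns $\varphi(T_\alpha)$, and the equations \eqref{e6}, with $|\alpha|\,\leq\, p$. So
$\widehat Z_0\,=\,\widehat{\mathbb V}$ and $\widehat Z_{n+1}\,=\,\widehat Z$.

Let $|\alpha|\,=\,p$. The element $dT_\alpha$ involves only generators of degree less than $p$,
so the right-hand side of \eqref{e6} is defined over $\widehat Z_{p-1}$, and it is a cycle of
degree $p-1$. Over $\A^n\setminus\{0\}$ the Koszul complex is an exact complex of vector bundles,
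including in degree zero. Therefore, the solutions $\varphi(T_\alpha)$ form a torsor for the
vector bundle of Koszul cycles of degree $p$. Thus $\widehat Z_p$ is a torsor over
$\widehat Z_{p-1}$ for a direct sum of copies of this bundle. All of this is $\C^*$--equivariant,
each copy being twisted by a character, and so it descends to the quotients.

Over $\widehat Y$, setting all the $\varphi(T_\alpha)$ equal to zero gives a homomorphism of dg
algebras, namely the one which factors through $B$. This is the required section.
\end{proof}

\subsection{Correcting an approximate solution}\label{se3.2}

For a dg $R$--module $M$, let ${\rm Der}(R,\,M)$ be the complex of graded $\C$--linear
derivations from $R$ to $M$. A derivation can be prescribed arbitrarily on the generators $z_j$ and
$T_\alpha$. It follows that the functor ${\rm Der}(R,\,-)$ is exact. Arguing by induction on the
degree of the generators, one sees that it takes acyclic modules to acyclic complexes. So it
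preserves quasi-isomorphisms.

Let ${\mathbb L}\,=\,\Omega_{R/\C}\otimes_R B$. This is a complex of free $B$--modules of finite
rank. For a $B$--module $N$ put
$$
{\mathcal T}^j(N)\,:=\,H^j({\rm Hom}_B({\mathbb L},\,N))\, .
$$
If $N[j]$ denotes $N$ placed in degree $j$, then
\begin{equation}\label{e8}
H_{-1}({\rm Der}(R,\,N[j]))\,=\,{\mathcal T}^{j+1}(N)\, .
\end{equation}

\begin{lemma}\label{lem4}
There is an integer $h\,\geq\,1$ such that the ideal $(x)^h\,\subset\, B$ annihilates
${\mathcal T}^j(N)$ for every $B$--module $N$ and all $1\,\leq\, j\,\leq\, n+1$.
\end{lemma}

\begin{proof}
As the characteristic is zero, $\mathbb L$ is the cotangent complex of $B$ over $\C$; see
\cite{Qu}. Since $B_{x_i}$ is smooth, the localization ${\mathbb L}_{x_i}$ is a resolution of the
projective module $\Omega_{B_{x_i}/\C}$. Hence there are homomorphisms
$s_j\,:\,({\mathbb L}_j)_{x_i}\,\longrightarrow\,({\mathbb L}_{j+1})_{x_i}$ with
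$ds_j+s_{j-1}d\,=\,{\rm Id}$ for $j\,\geq\,1$. Clearing denominators, we obtain an integer $b$ and
homomorphisms $s'_j\,:\,{\mathbb L}_j\,\longrightarrow\,{\mathbb L}_{j+1}$ such that
$$
ds'_j+s'_{j-1}d\,=\,x_i^b\cdot{\rm Id}\, ,\ \ \ 1\,\leq\, j\,\leq\, n+1\, .
$$
So $x_i^b$ annihilates the modules in question. Choose the same $b\,\geq\,1$ for all $i$, and take
$h\,=\,nb$.
\end{proof}

Set $c\,:=\,(n+1)h$. The point of the next proposition is that its hypothesis on $k$ does not
involve the algebra $A$.

\begin{proposition}\label{prop1}
Assume that $k\,\geq\,2c+1$. Let $A$ be a $P$--algebra for which there is a homomorphism of dg
$P$--algebras $R\,\longrightarrow\, K(A)$. Then there is a homomorphism of $\C$--algebras
$$
\widehat\rho\,:\,B\,\longrightarrow\,\widehat A\,:=\,\varprojlim_\nu A/(x)^\nu
$$
such that $\widehat\rho(z_j)$ and $z_j$ have the same image in $A/(x)^2$ for every $j$.
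\end{proposition}

\begin{proof}
We first replace $K(A)$ by a dg algebra in which the exponents can be raised by square-zero
extensions. Let
$$
D\,=\,A[\xi_1,\,\ldots,\,\xi_n]\otimes\bigwedge(\epsilon_1,\,\ldots,\,\epsilon_n)\, ,
\ \ \ d\epsilon_i\,=\,x_i-\xi_i\, ,
$$
where the $\xi_i$ have degree zero and the $\epsilon_i$ have degree one. For
${\mathbf k}\,=\,(k_1,\,\ldots,\,k_n)$, put
$D_{\mathbf k}\,=\,D/(\xi_1^{k_1},\,\ldots,\,\xi_n^{k_n})$. This dg algebra lies in degrees
$0,\,\ldots,\,n$, and
$$
H_0(D_{\mathbf k})\,=\,A/(x_1^{k_1},\,\ldots,\,x_n^{k_n})\,=:\,A_{\mathbf k}\, ,
$$
the class of $\xi_i$ being $x_i$.

Let all $k_i\,\geq\, k$. A homomorphism of dg $\C$--algebras
$\varphi\,:\,R\,\longrightarrow\, D_{\mathbf k}$ induces a homomorphism
$\varphi_0\,:\,B\,\longrightarrow\, A_{\mathbf k}$. Call $\varphi$ \emph{admissible} if
$\varphi_0(z_j)\,\equiv\, z_j$ modulo $(x)^2$ for all $j$. The ideal $(x)$ is nilpotent in
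$A_{\mathbf k}$, so for admissible $\varphi$ we have
\begin{equation}\label{e9}
(\varphi_0(x_1),\,\ldots,\,\varphi_0(x_n))\,=\,(x)\ \ \text{ in }\ A_{\mathbf k}\, .
\end{equation}
There is an admissible homomorphism for ${\mathbf k}\,=\,(k,\,\ldots,\,k)$. It is obtained by
composing the given one with the homomorphism of dg $A$--algebras
$$
K(A)\,\longrightarrow\, D_{(k,\ldots,k)}\, ,\ \ \
e_i\,\longmapsto\,(x_i^{k-1}+x_i^{k-2}\xi_i+\cdots+\xi_i^{k-1})\epsilon_i\, .
$$

Now take an admissible $\varphi\,:\,R\,\longrightarrow\, D_{\mathbf k}$ and an index $i$. Write
$\xi\,=\,\xi_i$ and $m\,=\,k_i$. Let $D(a)$ denote the algebra obtained from $D_{\mathbf k}$ by
changing the $i$-th exponent to $a$, so that $D_{\mathbf k}\,=\,D(m)$. We shall construct a
homomorphism of dg algebras
\begin{equation}\label{e10}
\varphi'\,:\,R\,\longrightarrow\, D(m+1)\ \ \text{ with }\ \
\varphi'\,\equiv\,\varphi \ \text{ modulo }\ \xi^{m-c}\, .
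\end{equation}

Let $M\,=\,D(c+1)$, regarded as a dg $R$--module through $\varphi$. We claim that
\begin{equation}\label{e11}
\xi^c\cdot H_{-1}({\rm Der}(R,\,M))\,=\,0\, .
\end{equation}
Indeed, the canonical truncations of $M$ form a filtration by dg $D_{\mathbf k}$--submodules,
whose successive quotients are quasi-isomorphic to $H_j(M)[j]$, $0\,\leq\, j\,\leq\, n$. By
\eqref{e8}, these quotients contribute the groups ${\mathcal T}^{j+1}(H_j(M))$. Each of these is
an $A_{\mathbf k}$--module on which $B$ acts through $\varphi_0$, and on which $\xi$ acts as
$x_i$. By Lemma \ref{lem4} and \eqref{e9}, it is annihilated by $\xi^h$. There are $n+1$
quotients, so the long exact sequences give \eqref{e11}.

Lifting the values of $\varphi$ on the generators, we get a homomorphism of graded algebras
$\widetilde\varphi\,:\,R\,\longrightarrow\, D(m+c+1)$, which need not commute with $d$.
Multiplication by $\xi^m$ is an isomorphism of complexes from $M$ onto $\xi^mD(m+c+1)$. Therefore,
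$$
d\widetilde\varphi-\widetilde\varphi d\,=\,\xi^m\omega
$$
for a unique map $\omega\,:\,R\,\longrightarrow\, M$. This $\omega$ is a derivation of degree
$-1$, and $d\omega+\omega d\,=\,0$. By \eqref{e11}, there is a derivation
$\eta\,:\,R\,\longrightarrow\, M$ of degree zero with $d\eta-\eta d\,=\,\xi^c\omega$. Define
$$
\varphi'\,:=\,\widetilde\varphi-\xi^{m-c}\eta\,:\,R\,\longrightarrow\, D(m+1)\, .
$$
The second term makes sense because $(m-c)+(c+1)\,=\,m+1$. The map $\varphi'$ is multiplicative
because $2(m-c)\,\geq\, m+1$. Also,
$$
d\varphi'-\varphi' d\,=\,\xi^m\omega-\xi^{m-c}\xi^c\omega\,=\,0\, .
$$
This establishes \eqref{e10}. Since $m-c\,\geq\,2$, the homomorphism $\varphi'$ is again
admissible.

Repeat this step, letting $i$ run cyclically through $1,\,\ldots,\,n$. By \eqref{e10}, the
resulting homomorphisms $B\,\longrightarrow\, A_{(k_1-c,\ldots,k_n-c)}$ are compatible with one
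another. All the exponents tend to infinity, so their limit is the required $\widehat\rho$.
\end{proof}

\subsection{Stein towers}\label{se3.3}

We will use Artin approximation along an ideal, which follows from the desingularization theorem of
Popescu \cite{Po}; see \cite[Tag 0AH5]{St}. Its statement is as follows. Let $A$ be a finitely
generated $\C$--algebra and $J\,\subset\, A$ an ideal. Suppose that a finite system of polynomial
equations over $A$ has a solution in the $J$--adic completion of $A$. Then there is an \'etale
$A$--algebra $A'$, with $A'/JA'\,=\,A/J$, in which the system has a solution congruent to the
given one modulo $J^2$.

\begin{proposition}\label{prop2}
If $Y$ is Stein and $k\,\geq\,2c+1$, then the variety $Z$ in \eqref{e7} is Stein.
\end{proposition}

\begin{proof}
Let $S\,=\,{\rm Spec}\,A$ be the closure of $\widehat Z$ in $\mathcal S$, with its reduced
structure, and let $\Sigma\,\subset\, S$ be the common zero set of the $x_i$. Then $S$ is an
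affine variety, and $S\setminus\Sigma\,=\,\widehat Z$.

The inclusion $S\,\subset\,{\mathcal S}$ gives a homomorphism $R\,\longrightarrow\, K(A)$. Apply
Proposition \ref{prop1} to it, and then apply Artin approximation to the equations of $B$. We
obtain an \'etale $A$--algebra $A'$, with $A'/(x)\,=\,A/(x)$, and a homomorphism
$\rho^*\,:\,B\,\longrightarrow\, A'$ such that $\rho^*(x_i)\,\equiv\, x_i$ modulo $(x)^2$. So
\begin{equation}\label{e12}
\rho^*(x_i)\,=\,\sum_{j=1}^n a_{ij}x_j\, ,
\end{equation}
where the matrix $(a_{ij})$ over $A'$ is congruent to the identity modulo $(x)$.

The map ${\rm Spec}\,A'\,\longrightarrow\, S$ is a local isomorphism of complex spaces, and it
has a section over the closed subset $\Sigma$. Since $S$ is paracompact, this section extends to
an open neighborhood $U$ of $\Sigma$ \cite[Ch.~II, Th\'eor\`eme 3.3.1]{Go}. Thus $\rho^*$ defines
a holomorphic map $\rho$ from $U$ to the closure of $\widehat Y$, and the $a_{ij}$ become
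holomorphic functions on $U$. Shrink $U$ so that $\det(a_{ij})$ vanishes nowhere. Then
\eqref{e12} shows that
$$
\rho(U\setminus\Sigma)\,\subset\,\widehat Y\, .
$$

As $Y$ is Stein, Lemma \ref{lem1} gives holomorphic functions $\sigma_i$ on $\widehat Y$ with
$\sum_i x_i\sigma_i\,=\,1$. Pulling this identity back by $\rho$, we get
$$
\sum_{j=1}^n x_j\sum_{i=1}^n a_{ij}\cdot(\sigma_i\circ\rho)\,=\,1
\ \ \text{ on }\ U\setminus\Sigma\, .
$$
By Lemma \ref{lem2}, equation \eqref{e3} has a holomorphic solution on the whole of $\widehat Z$.
Hence $Z$ is Stein, by Lemma \ref{lem1}.
\end{proof}

\begin{theorem}\label{thm1}
Let $V$ be a quasiprojective variety and $Y\,\subset\, V$ a smooth closed subvariety. The
following two statements are equivalent.
\begin{enumerate}
\item The variety $Y$ is Stein.

\item There is a tower over $V$ whose total space is Stein, and which has an algebraic section
over $Y$.
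\end{enumerate}
\end{theorem}

\begin{proof}
A section as in (2) embeds $Y$ as a closed subvariety of a Stein variety, so (2) implies (1).

Assume (1). Embed $V$ as a closed subvariety of some $\mathbb V$ as in \eqref{e4}, and take
$k\,\geq\,2c+1$. By Lemma \ref{lem3} and Proposition \ref{prop2}, the tower
$Z\,\longrightarrow\,{\mathbb V}$ is Stein and has an algebraic section over $Y$. Its restriction
to $V$ is closed in $Z$, and hence it has the same two properties.
\end{proof}

\begin{remark}\label{rem1}
The smoothness of $Y$ is used in an essential way in Lemma \ref{lem4}. The theorem passes at once
to any subvariety which is closed in a smooth closed Stein subvariety of $V$. We do not know
whether it holds for all singular Stein subvarieties.
\end{remark}

\section{Embedding theorems}\label{sec4}

\subsection{Quasiprojective varieties}\label{se4.1}

Recall the affine variety ${\mathcal J}\,=\,{\rm Conn}(\cO_{\PP}(1))$ in \eqref{e2}.

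\begin{lemma}\label{lem5}
For every vector bundle $\mathcal V$ on $\PP$, there is a vector bundle ${\mathcal V}'$ on $\PP$
such that the pullback of ${\mathcal V}\oplus{\mathcal V}'$ to $\mathcal J$ is trivial.
\end{lemma}

\begin{proof}
For suitable $a,\,b,\,l\,\geq\,1$, there are exact sequences of vector bundles
\begin{gather*}
0\,\longrightarrow\,{\mathcal V}_1\,\longrightarrow\,\cO_{\PP}(-l)^{\oplus a}
\,\longrightarrow\,{\mathcal V}\,\longrightarrow\,0\, ,\\
0\,\longrightarrow\,\cO_{\PP}(-l)^{\oplus a}\,\longrightarrow\,\cO_{\PP}^{\oplus b}
\,\longrightarrow\,{\mathcal V}_2\,\longrightarrow\,0\, .
\end{gather*}
Both split over $\mathcal J$, so we can take
${\mathcal V}'\,=\,{\mathcal V}_1\oplus{\mathcal V}_2$.
\end{proof}

\begin{theorem}\label{thm2}
Let $Y$ be a smooth quasiprojective Stein variety. Then there are a projective space $\PP$, a
tower ${\mathcal Z}\,\longrightarrow\,\PP$ containing $Y$ as a closed algebraic subvariety, and a
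biholomorphism over $\PP$
$$
\Phi\,:\,{\mathcal Z}\,\longrightarrow\,{\rm Conn}(\cO_{\PP}(1))\times\C^N\, .
$$
Given a holomorphic map $\iota\,:\,Y\,\longrightarrow\,\C^M$, they can be chosen so that the last
$M$ components of $\Phi$ restrict to $\iota$ on $Y$.
\end{theorem}

\begin{proof}
Embed $Y$ as a closed subvariety of some $\mathbb V$, and let $Z$ be the Stein variety in
Proposition \ref{prop2}. It contains $Y$ as a closed subvariety. By Lemma \ref{lem3}, the
composition $Z\,\longrightarrow\,{\mathbb V}\,\longrightarrow\,\PP$ is a tower whose steps are
torsors for vector bundles pulled back from $\PP$. Let $\mathcal V$ be the direct sum of these
bundles.

We describe $Z\times_{\PP}{\mathcal J}$ in two ways. Since $\mathcal J$ is affine, all the steps of
the tower have sections after base change to $\mathcal J$. This gives an algebraic isomorphism over
$\mathcal J$
\begin{equation}\label{e13}
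Z\times_{\PP}{\mathcal J}\,\cong\,{\mathcal V}\times_{\PP}{\mathcal J}\, .
\end{equation}
Since $Z$ is Stein, the torsor $Z\times_{\PP}{\mathcal J}\,\longrightarrow\, Z$ has a holomorphic
section. This gives a biholomorphism over $Z$
\begin{equation}\label{e14}
Z\times_{\PP}T^*\PP\,\cong\, Z\times_{\PP}{\mathcal J}\, .
\end{equation}

Take ${\mathcal V}'$ as in Lemma \ref{lem5}, and define
$$
{\mathcal Z}\,:=\,Z\times_{\PP}(T^*\PP\oplus{\mathcal V}')\, .
$$
Embed $Y$ in its zero section. By \eqref{e13} and \eqref{e14}, the variety $\mathcal Z$ is
biholomorphic over $\PP$ to
${\mathcal J}\times_{\PP}({\mathcal V}\oplus{\mathcal V}')\,\cong\,{\mathcal J}\times\C^N$. Let
$\Phi$ be this biholomorphism.

For the last assertion, extend $\iota$ to a holomorphic map
$\widetilde\iota\,:\,{\mathcal Z}\,\longrightarrow\,\C^M$ using Theorem B. Replace $\mathcal Z$ by
${\mathcal Z}\times\A^M$, replace $Y$ by $Y\times\{0\}$, and replace $\Phi$ by
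$(p,\,v)\,\longmapsto\,(\Phi(p),\,v+\widetilde\iota(p))$.
\end{proof}

\subsection{Quasi-affine varieties}\label{se4.2}

To reach $\C^N$ we need a contractible base. For $m\,\geq\,1$, let
\begin{equation}\label{e15}
W\,:=\,\{(x_0,\,x,\,y)\,\in\,\A^1\times\A^m\times\A^m\,\mid\,
x\cdot y\,=\,x_0(x_0-1)\, ,\ \ (x_0,\,x)\,\neq\,0\}\, ,
\end{equation}
where $x\cdot y\,=\,\sum_{i=1}^m x_iy_i$. This variety was introduced in \cite{Wi} for $m\,=\,2$,
and it is studied for all $m$ in \cite{ADF}. The equations $x_0\,=\,0$, $y\,=\,0$ define a closed
subvariety of $W$ isomorphic to $\A^m\setminus\{0\}$. We verify directly the form of
contractibility that will be needed.

\begin{lemma}\label{lem6}
There is a torsor $\widetilde W\,\longrightarrow\, W$ of rank $m$ with
$\widetilde W\,\cong\,\A^{3m}$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ parametrize the solutions $(w_0,\,w)\,\in\,\A^1\times\A^m$ of
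$x_0w_0-x\cdot w\,=\,1$. This is a torsor over $W$ for a vector bundle of rank $m$. Put
$a\,=\,x_0-1$ and $b\,=\,w_0-1$. Then $\widetilde W$ is the closed subscheme of $\A^{3m+2}$
defined by
$$
x\cdot y\,=\,f_1\,:=\,a(1+a)\, ,\ \ \ x\cdot w\,=\,f_2\,:=\,a+b+ab\, .
$$
Set $p\,=\,a(2+a)$ and $q\,=\,(1+b)(2+a)$. We have
$$
\begin{pmatrix} f_1\\ f_2\end{pmatrix}\,=\,G\begin{pmatrix} a\\ b\end{pmatrix}\, ,
\ \ \text{ where }\ \
G\,=\,\begin{pmatrix} 1+a+pb & -pa\\ 1+qb & 1+a-qa\end{pmatrix}\, ,
$$
and $\det G\,=\,(1+a)^2+pf_2-qf_1\,=\,1$. So the formula
$(y'_i,\,w'_i)^t\,=\,G^{-1}(y_i,\,w_i)^t$, $1\,\leq\, i\,\leq\, m$, is a polynomial change of
coordinates on $\A^{3m+2}$. It turns the two equations into $x\cdot y'\,=\,a$ and
$x\cdot w'\,=\,b$. Therefore, $(x,\,y',\,w')$ is an isomorphism from $\widetilde W$ to $\A^{3m}$.
\end{proof}

\begin{theorem}\label{thm3}
For a smooth variety $Y$, the following two statements are equivalent.
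\begin{enumerate}
\item The variety $Y$ is Stein and quasi-affine.

\item There are a smooth variety $\mathcal Z$, containing $Y$ as a closed algebraic subvariety,
and a biholomorphism $\Psi\,:\,{\mathcal Z}\,\longrightarrow\,\C^N$ for some $N$.
\end{enumerate}
If they hold, and $\iota\,:\,Y\,\longrightarrow\,\C^M$ is any closed holomorphic embedding, then
$\mathcal Z$ and $\Psi$ can be chosen so that $\Psi\vert_Y\,=\,(0,\,\iota)$.
\end{theorem}

\begin{proof}
Assume (1). Then $Y$ is the complement, in a closed subvariety of some $\A^e$, of the common zeros
of regular functions $h_1,\,\ldots,\,h_m$. These functions and the coordinates of $\A^e$ embed $Y$
as a closed subvariety of $(\A^m\setminus\{0\})\times\A^e$, and hence of $W\times\A^e$. The
variety $W$ is smooth by Lemma \ref{lem6}. By Theorem \ref{thm1}, there is a tower
$$
Z\,\longrightarrow\, W\times\A^e
$$
such that $Z$ is Stein and contains $Y$ as a closed subvariety.

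Consider $\widetilde Z\,:=\,Z\times_W\widetilde W$. It is a tower over
$\widetilde W\times\A^e\,\cong\,\A^{3m+e}$. Applying the last statement of Section \ref{se2.1} to
its successive steps, we see that $\widetilde Z$ is biholomorphic to $\C^N$, where
$N\,=\,\dim\widetilde Z$.

But $\widetilde Z$ is also a torsor of rank $m$ over $Z$. In particular, $Z$ is contractible.
Since $Z$ is Stein, the same statement shows that $\widetilde Z$ is biholomorphic to
$Z\times\C^m$. Consequently, the variety
$$
{\mathcal Z}\,:=\,Z\times\A^m
$$
is biholomorphic to $\C^N$. It contains $Y\times\{0\}$ as a closed subvariety, and this proves (2).

Now assume (2). Clearly $Y$ is Stein, so it suffices to show that $\mathcal Z$ is quasi-affine.
Let $\overline{\mathcal Z}$ be a smooth completion of $\mathcal Z$. The group
$H^1(\overline{\mathcal Z},\,\C)$ injects into $H^1({\mathcal Z},\,\C)\,=\,0$. Hence
$H^1(\overline{\mathcal Z},\,\cO)\,=\,0$, and a line bundle on $\overline{\mathcal Z}$ is
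determined by its first Chern class. As $H^2({\mathcal Z},\,{\mathbb Z})\,=\,0$, the group
$H^2(\overline{\mathcal Z},\,{\mathbb Z})$ is generated by the classes of the boundary divisors.
It follows that ${\rm Pic}({\mathcal Z})\,=\,0$. The complement of a nonempty affine open subset
of $\mathcal Z$ is empty or of pure codimension one, so it is the zero set of a regular function.
Thus $\mathcal Z$ is covered by affine open subsets of the form $\{f\,\neq\,0\}$, which means that
it is quasi-affine.

Finally, let $\iota$ be given. By Theorem B, the map $\iota$ extends to a holomorphic map
$\widetilde\iota\,:\,{\mathcal Z}\,\longrightarrow\,\C^M$, and $\Psi\circ\iota^{-1}$ extends from
$\iota(Y)$ to a holomorphic map $\theta\,:\,\C^M\,\longrightarrow\,\C^N$. The map
$$
{\mathcal Z}\times\A^M\,\longrightarrow\,\C^N\times\C^M\, ,\ \ \
(p,\,v)\,\longmapsto\,(\Psi(p)-\theta(v+\widetilde\iota(p)),\ v+\widetilde\iota(p))
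$$
is $\Psi\times{\rm Id}$ followed by two shears, so it is a biholomorphism. On $Y\times\{0\}$ it
equals $(0,\,\iota)$.
\end{proof}

\section{Moduli spaces of connections}\label{sec5}

Let $X$ have genus $g\,\geq\,2$. Fix a point $x_0\,\in\, X$ and coprime integers $r\,\geq\,1$ and
$d$. Let $\mathcal C'$ be the moduli space of all pairs $(E,\,\nabla)$ in which
\begin{enumerate}
\item $E$ is a holomorphic vector bundle on $X$ of rank $r$ and degree $d$, and

\item $\nabla$ is a logarithmic connection on $E$, with $x_0$ as its only pole and with residue
$-\frac{d}{r}{\rm Id}$ there.
\end{enumerate}
A $\nabla$--invariant subbundle of rank $r'$ has degree $r'd/r$, so every such connection is
irreducible. The space $\mathcal C'$ is a smooth irreducible quasiprojective variety \cite{Ni},
\cite{BR}. The locus where $E$ is stable is the Zariski open subset which is identified with
${\rm Conn}({\mathcal L})$ in \cite[Proposition 2.3]{BH}.

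Let $\mathcal R$ be the smooth affine variety of conjugacy classes of tuples
$(A_1,\,B_1,\,\ldots,\,A_g,\,B_g)$ in ${\rm GL}(r,\C)$ such that
$$
\prod_{i=1}^g[A_i,\,B_i]\,=\,\exp(2\pi\sqrt{-1}d/r)\cdot{\rm Id}\, .
$$
Taking monodromy gives the Riemann--Hilbert biholomorphism
\begin{equation}\label{e16}
{\rm RH}\,:\,{\mathcal C}'\,\longrightarrow\,{\mathcal R}
\end{equation}
(see \cite{Sim}, \cite{BM}). In particular, $\mathcal C'$ is Stein. Fix a closed algebraic
embedding ${\mathcal R}\,\subset\,\A^M$. Fix also an ample line bundle on $\mathcal C'$, and let
$$
\varpi\,:\,\widehat{\mathcal C}\,\longrightarrow\,{\mathcal C}'
$$
be the complement of its zero section.

\begin{corollary}\label{cor1}
\mbox{}
\begin{enumerate}
\item The moduli space $\mathcal C'$ is a closed algebraic subvariety of a tower
${\mathcal Z}_1$ over a projective space $\PP$, for which there is a biholomorphism over $\PP$
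$$
{\mathcal Z}_1\,\longrightarrow\,{\rm Conn}(\cO_{\PP}(1))\times\C^{N}\times\C^M
$$
whose component in $\C^M$ restricts to the map ${\rm RH}$ in \eqref{e16}.

\item The variety $\widehat{\mathcal C}$ is a closed algebraic subvariety of a smooth variety
${\mathcal Z}_2$ which is biholomorphic to a complex vector space.

\item No variety which contains $\mathcal C'$ or $\widehat{\mathcal C}$ as a closed subvariety can
be covered by $g$ affine open subsets. In particular, this applies to ${\mathcal Z}_1$ and
${\mathcal Z}_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{thm2} with $\iota\,=\,{\rm RH}$.

Let $L$ denote the chosen ample line bundle. The variety $\widehat{\mathcal C}$ is quasi-affine,
because $\varpi^*L$ is both ample and trivial. It is Stein, being closed in the vector bundle
$L\oplus L^*$ over the Stein manifold $\mathcal C'$. So the second statement follows from Theorem
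\ref{thm3}.

For the third, it is enough to find coherent algebraic sheaves with nonzero $H^g$ on $\mathcal C'$
and on $\widehat{\mathcal C}$. Let $\pi\,:\,J^\natural\,\longrightarrow\, J$ be the moduli space
of holomorphic connections of rank one, with its projection to the Jacobian of $X$. It is a torsor
for a trivial vector bundle. Hence $\pi_*\cO_{J^\natural}$ has an increasing exhaustive
filtration, beginning with $\cO_J$, whose successive quotients are trivial vector bundles. Let
$\Theta$ be an ample line bundle on $J$. The cohomology of $\Theta^*$ is nonzero exactly in degree
$g$. Therefore, $H^g(J,\,\Theta^*)$ injects into $H^g(J^\natural,\,\pi^*\Theta^*)$.

Tensoring with a fixed point of $\mathcal C'$ defines a morphism
$\nu\,:\,J^\natural\,\longrightarrow\,{\mathcal C}'$. Its composition with the determinant map is,
up to a translation, multiplication by $r$ on $J^\natural$, which is finite. So $\nu$ is finite,
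and ${\mathcal F}\,=\,\nu_*\pi^*\Theta^*$ is a coherent sheaf with
$H^g({\mathcal C}',\,{\mathcal F})\,\neq\,0$. As $\varpi$ is affine and $\mathcal F$ is a direct
summand of $\varpi_*\varpi^*{\mathcal F}$, we also have
$H^g(\widehat{\mathcal C},\,\varpi^*{\mathcal F})\,\neq\,0$.
\end{proof}

\begin{thebibliography}{ZZZ}

\bibitem[ADF]{ADF} A. Asok, B. Doran and J. Fasel, Smooth models of motivic spheres and the
clutching construction, {\it Int. Math. Res. Not.} (2017), 1890--1925.

\bibitem[BH]{BH} I. Biswas and J. Hurtubise, Meromorphic connections, determinant line bundles and
the Tyurin parametrization, arXiv preprint (2019).

\bibitem[BM]{BM} I. Biswas and V. Mu\~noz, The Torelli theorem for the moduli spaces of connections
on a Riemann surface, {\it Topology} {\bf 46} (2007), 295--317.

\bibitem[BR]{BR} I. Biswas and N. Raghavendra, Line bundles over a moduli space of logarithmic
connections on a Riemann surface, {\it Geom. Funct. Anal.} {\bf 15} (2005), 780--808.

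\bibitem[Br]{Br} H. Brenner, Tight closure and projective bundles, {\it J. Algebra} {\bf 265}
(2003), 45--78.

\bibitem[Da]{Da} W. Danielewski, On a cancellation problem and automorphism groups of affine
algebraic varieties, preprint, Warsaw (1989).

\bibitem[El]{El} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 6} (1973), 553--603.

\bibitem[GR]{GR} O. Gabber and L. Ramero, {\it Almost ring theory}, Lecture Notes in Math. 1800,
Springer, Berlin, 2003.

\bibitem[Go]{Go} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann,
Paris, 1958.

\bibitem[Gr]{Gr} H. Grauert, Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen,
{\it Math. Ann.} {\bf 135} (1958), 263--273.

\bibitem[GW]{GW} D. Greb and M. L. Wong, Canonical complex extensions of K\"ahler manifolds,
{\it J. London Math. Soc.} {\bf 101} (2020), 786--827.

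\bibitem[Ha]{Ha} R. Hartshorne, {\it Ample subvarieties of algebraic varieties}, Lecture Notes in
Math. 156, Springer, Berlin, 1970.

\bibitem[Ho]{Ho} M. Hochster, Solid closure, {\it Contemp. Math.} {\bf 159} (1994), 103--172.

\bibitem[Jo]{Jo} J.-P. Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie
alg\'ebrique, {\it Algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, Berlin, 1973,
293--316.

\bibitem[Na]{Na} R. Narasimhan, Imbedding of holomorphically complete complex spaces,
{\it Amer. J. Math.} {\bf 82} (1960), 917--934.

\bibitem[Ne]{Ne} A. Neeman, Steins, affines and Hilbert's fourteenth problem, {\it Ann. of Math.}
{\bf 127} (1988), 229--244.

\bibitem[Ni]{Ni} N. Nitsure, Moduli of semistable logarithmic connections, {\it J. Amer. Math.
Soc.} {\bf 6} (1993), 597--609.

\bibitem[Po]{Po} D. Popescu, General N\'eron desingularization and approximation, {\it Nagoya
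Math. J.} {\bf 104} (1986), 85--115.

\bibitem[Qu]{Qu} D. Quillen, On the (co-)homology of commutative rings, {\it Proc. Sympos. Pure
Math.} {\bf 17} (1970), 65--87.

\bibitem[Re]{Re} R. Remmert, Sur les espaces analytiques holomorphiquement s\'eparables et
holomorphiquement convexes, {\it C. R. Acad. Sci. Paris} {\bf 243} (1956), 118--121.

\bibitem[Sim]{Sim} C. T. Simpson, Moduli of representations of the fundamental group of a smooth
projective variety. II, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 80} (1994), 5--79.

\bibitem[Siu]{Siu} Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, {\it Invent.
Math.} {\bf 38} (1976), 89--100.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks Project}, Chapter ``Smoothing ring
maps''.

\bibitem[Ta]{Ta} J. Tate, Homology of Noetherian rings and local rings, {\it Illinois J. Math.}
{\bf 1} (1957), 14--27.

\bibitem[Wi]{Wi} J. Winkelmann, On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein
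manifolds, {\it Math. Ann.} {\bf 286} (1990), 593--612.

\end{thebibliography}

\end{document}
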